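\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}

\title{A short proof of the Bukh--Tsimerman expansion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bukh and Tsimerman on the growth of $f(A,B)$ for large sets $A,B\subset\F_q$. No variety has to be shown irreducible: it is enough that the leading coefficient in the Lang--Weil estimate is an integer.

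The proof works in every characteristic, does not need $f$ to be monic, and gives the stronger bound $\abs{f(A,B)}\gg_{\deg f}\min(q,\abs{A}\abs{B}q^{-7/8})$.
\end{abstract}

\section{Introduction and statement of the results}
\paragraph{Expanding polynomials.}
Given $f\in\F_q[x,y]$ and $A,B\subset\F_q$, let $f(A,B)$ be the set of values that $f$ takes on $A\times B$. Both $X\ll_d Y$ and $X=O_d(Y)$ say that $\abs{X}\leq CY$ with $C$ depending only on $d$. The algebraic closure of $\F_q$ is denoted by $\K$.

Elekes and R\'onyai \cite{ER} showed that a real polynomial takes many values on every large grid, unless it is addition or multiplication in disguise. Bukh and Tsimerman \cite{BT} found a counterpart for large subsets of finite fields. It is the hardest of the sum-product estimates in their paper, the only one that involves no sumset, and the subject of this note. Following them, we say that $f$ is \emph{monic} in a variable if its leading coefficient in that variable is a non-zero constant, and \emph{composite} if $f=Q(r(x,y))$ for rational functions $Q,r$ with $\deg Q\geq 2$.

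\begin{theorem}[\cite{BT}, Theorem~6]\label{thm_bt}
Suppose that $f\in\F_q[x,y]$ has degree $d$, is non-composite, is monic in each variable, and has neither of the forms $g(x)+h(y)$ and $g(x)h(y)$. Then all $A,B\subset\F_q$ with $\abs{A},\abs{B}\geq q^{7/8}$ satisfy
\begin{equation*}
\abs{f(A,B)}\gg_d\min\bigl(\sqrt[3]{q\abs{A}\abs{B}},\ \abs{A}^{3/4}\abs{B}^{3/4}q^{-7/16}\bigr).
\end{equation*}
\end{theorem}

The original proof arrives at a four-parameter family of varieties, each cut out by eight equations in twelve unknowns. Most of the work is a study of ramification in fiber products, which shows that the generic member has only one top-dimensional component.

Tao \cite[Theorem~1]{Tao} later proved that, in large characteristic, every polynomial without additive or multiplicative structure satisfies $\abs{f(A,B)}\gg_d q$ once $\abs{A}\abs{B}\geq C_dq^{15/8}$. His proof combines an algebraic regularity lemma for definable sets with an argument on Riemann surfaces. Shorter proofs of the regularity lemma, valid in all characteristics, were found by Pillay and Starchenko \cite{PS}, by Hrushovski (see \cite{PS}) and by Tao \cite{TaoBlog}. They rest on the theory of definable sets over finite fields \cite{CDM}. Characteristic-free versions of some arguments of \cite{Tao} were also announced in \cite{Penn}.

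Recently Lewko \cite{Lewko} proved a Szemer\'edi--Trotter theorem over arbitrary fields, and Le Quang-Ham \cite{Le} extended it to two-parameter families of curves. For prime $q$ their bounds are far stronger than the incidence bound below. However, they involve the characteristic $p$ where we need $q$. They cannot lead beyond $\abs{f(A,B)}\gg_d p$, which is trivial in the range of Theorem~\ref{thm_bt} when $q\neq p$.

\paragraph{Growth.}
We shall obtain Theorem~\ref{thm_bt} from three classical facts, the theorems of B\'ezout, Lang--Weil and L\"uroth. The argument needs no irreducibility proofs, regularity lemma or definable sets, and with little extra effort it covers all polynomials.

\begin{definition}
A polynomial $f\in\F_q[x,y]$ is \emph{special} if it equals $Q(g(x)+h(y))$ or $Q(g(x)h(y))$ for some univariate polynomials $Q,g,h$ over $\F_q$.
\end{definition}

\begin{theorem}\label{thm_growth}
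If $f\in\F_q[x,y]$ has degree at most $d$ and is not special, then all $A,B\subset\F_q$ with $\abs{A},\abs{B}\geq 2d$ satisfy
\begin{equation*}
\abs{f(A,B)}\gg_d\min\bigl(q,\ \abs{A}\abs{B}q^{-7/8}\bigr).
\end{equation*}
\end{theorem}

This includes Tao's theorem, with no condition on the characteristic. To see that it includes Theorem~\ref{thm_bt}, note that a special non-composite polynomial is either $g(x)+h(y)$, or $g(x)h(y)+c$ with $g$ and $h$ non-constant, and the latter is not monic. So the polynomial in Theorem~\ref{thm_bt} is not special. We may assume $q^{7/8}\geq 2d$, since the claim is trivial for bounded $q$. Finally, $q\geq\sqrt[3]{q\abs{A}\abs{B}}$, and $(\abs{A}\abs{B})^{1/4}\geq q^{7/16}$ gives
\begin{equation*}
\abs{A}\abs{B}q^{-7/8}\geq\abs{A}^{3/4}\abs{B}^{3/4}q^{-7/16}.
\end{equation*}

\paragraph{Incidences.}
We prove Theorem~\ref{thm_growth} by counting the solutions of $f(a,b)=f(a',b')$, viewed as incidences between the pairs $(a,a')$ and the pairs $(b,b')$. For a polynomial $\Phi$ on $\K^2\times\K^2$, let $N(\Phi;P,L)$ be the number of its zeros in $P\times L$.

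\begin{theorem}\label{thm_inc}
Let $\Phi(u,v)$ be a polynomial in $u,v\in\K^2$, and let each of $U,V\subset\K^2$ be the complement of the zero set of a non-zero polynomial. Assume that all three polynomials have coefficients in $\F_q$ and degree at most $D$, and that
\begin{enumerate}
\item[(i)] the polynomials $\Phi(u,\cdot)$ and $\Phi(\cdot,v)$ are non-zero for all $u\in U$ and $v\in V$;
\item[(ii)] there are no infinite sets $S\subset U$ and $S'\subset V$ such that $\Phi$ vanishes on $S\times S'$.
\end{enumerate}
Then for all $P\subset U\cap\F_q^2$ and $L\subset V\cap\F_q^2$,
\begin{equation*}
N(\Phi;P,L)\ll_D\frac{\abs{P}\abs{L}}{q}+q^{7/8}\sqrt{\abs{P}\abs{L}}.
\end{equation*}
\end{theorem}

Several ideas are borrowed. The reduction to the curves $f(x,b)=f(x',b')$ is the one used by Raz, Sharir and Solymosi \cite{RSS} over the reals. L\"uroth's theorem appears already in \cite{ER}, and Pach and de Zeeuw \cite{PZ} traced overlapping curves to symmetries in a related problem. Vinh \cite{Vinh} bounded point-line incidences by eigenvalues. Closest to our argument is Tao's spectral proof of the regularity lemma \cite{TaoBlog}, where the discreteness of point counts turns a small error into a power saving. What we add is to apply this principle to integer polynomials in the matrix of the sparse incidence graph. Their entries count points on varieties, so no partition has to be constructed.

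Section~\ref{sec_tools} states the classical facts. Theorem~\ref{thm_inc} is proved in Section~\ref{sec_inc}, and Theorem~\ref{thm_growth} in Section~\ref{sec_growth}, apart from two lemmas on symmetries of $f$ that are left to Section~\ref{sec_lemmas}. Section~\ref{sec_remarks} contains a remark and a question.

\section{Algebraic tools}\label{sec_tools}
The following three results hold in every characteristic.

\begin{lemma}[B\'ezout's theorem, \cite{Fulton}, Example~12.3.1]\label{lem_bezout}
If a system of $k$ polynomial equations of degree at most $d$ has finitely many solutions in $\K^n$, then it has at most $d^k$ solutions.
\end{lemma}

\begin{lemma}[Lang--Weil estimate, \cite{LW}]\label{lem_lw}
Let $W\subset\K^n$ be defined by $F_1=\dotsb=F_k=0$ and $F_0\neq 0$, where the $F_i$ are polynomials over $\F_q$, and $n$, $k$ and all the degrees are at most $D$. If $\dim W\leq m$, then there is an integer $\nu=O_D(1)$ such that
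\begin{equation*}
q^{-m}\abs{W\cap\F_q^n}=\nu+O_D(q^{-1/2}).
\end{equation*}
\end{lemma}
This is the usual form of the estimate for reducible varieties. The integer $\nu$ counts the $m$-dimensional irreducible components of $W$ that are defined over $\F_q$. We never need its value.

\begin{lemma}[L\"uroth's theorem for polynomials, \cite{Schinzel}, Sections~1.1--1.2]\label{lem_luroth}
If $c_0,\dotsc,c_d\in\F_q[x]$ are not all constant, then $\F_q(c_0,\dotsc,c_d)=\F_q(g)$ for some $g\in\F_q[x]$.
\end{lemma}
Each $c_j$ is then a polynomial in $g$, since it lies in $\F_q(g)$ and is integral over $\F_q[g]$.

\section{Incidences for large sets}\label{sec_inc}
In this section we work under the hypotheses of Theorem~\ref{thm_inc}, and all constants may depend on $D$. Form a bipartite graph by joining $u\in U$ to $v\in V$ when $\Phi(u,v)=0$. Let $T$ be the real matrix with rows indexed by $U\cap\F_q^2$ and columns by $V\cap\F_q^2$, whose entry is $1/q$ on edges and $0$ elsewhere. Put $M=TT^{\top}$. By (i), the row and column sums of $T$ are at most $D$, so the eigenvalues of $M$ lie in $[0,D^2]$. We write $\norm{\cdot}$ for the Euclidean norm and for the associated operator norm.

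The customary way to bound incidences is to show that all eigenvalues but one are small. That may be false here, and for an upper bound it is not needed. We look instead for a polynomial $s\in\Z[t]$ with $s(0)\neq 0$ that nearly vanishes at all the large eigenvalues. The pigeonhole principle achieves this up to a small constant, and integrality improves the constant to a negative power of $q$. The integrality comes from counting walks.

\begin{lemma}\label{lem_walks}
For every $r\in\Z[t]$, each entry of $q^2Mr(M)T$ and of $q^2M^2r(M)$ is $O_r(1)$, and lies within $O_r(q^{-1/2})$ of an integer.
\end{lemma}
\begin{proof}
We claim that, over $\K$, the walks of length $\ell\geq 3$ between two given vertices form a set of dimension at most $\ell-2$.

Fix $u\in U$. If $u'\in U$ has infinitely many common neighbors with $u$, then $\Phi(u',\cdot)$ vanishes on a component of the curve $\Phi(u,\cdot)=0$ that has infinitely many points in $V$. There are finitely many components, and by (ii) each of them arises from only finitely many $u'$. Now fix $v\in V$ as well, and consider the walks $u,v',u',v$. The vertex $u'$ lies on the curve $\Phi(\cdot,v)=0$. For all but finitely many $u'$ there are finitely many choices of $v'$, and for the remaining $u'$ the vertex $v'$ lies on a curve. This proves the claim for $\ell=3$. By (i), each further step adds at most one to the dimension.

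By Lemma~\ref{lem_lw}, the number of $\F_q$-rational walks of length $\ell$ between two $\F_q$-rational vertices, divided by $q^{\ell-2}$, is within $O_\ell(q^{-1/2})$ of an integer of size $O_\ell(1)$. These quotients are the entries of $q^2M^k$ when $\ell=2k$, and of $q^2M^kT$ when $\ell=2k+1$. The lemma follows by taking integer combinations.
\end{proof}

In particular, there is a constant $C\geq 1$ such that
\begin{equation}\label{eq_diag}
q^2\norm{Me_u}^2=q^2(M^2)_{uu}\leq C
\end{equation}
for every standard basis vector $e_u$. Summing over $u$ gives $\tr M^2\leq C$. Put $\delta=(2C)^{-1/2}$.

\begin{lemma}\label{lem_round}
If $r\in\Z[t]$ and $\norm{Mr(M)}\leq\delta$, then $\norm{M^2r(M)}\ll_r q^{-1/2}$.
\end{lemma}
\begin{proof}
Let $W=q^2M^2r(M)$, and fix a row $u$. By \eqref{eq_diag},
\begin{equation*}
q^{-2}\sum_{u'}W_{uu'}^2=q^2\norm{Mr(M)Me_u}^2\leq\delta^2C=\tfrac12.
\end{equation*}
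The left side is a diagonal entry of $q^2M^4r(M)^2$, so by Lemma~\ref{lem_walks} it is within $O_r(q^{-1/2})$ of an integer. As it lies in $[0,\tfrac12]$, it is itself $O_r(q^{-1/2})$. Every real $w$ satisfies $\abs{w}\leq 2w^2+\dist(w,\Z)$. Applying Lemma~\ref{lem_walks} to the entries of $W$, we obtain
\begin{equation*}
q^{-2}\sum_{u'}\abs{W_{uu'}}\leq 2q^{-2}\sum_{u'}W_{uu'}^2+O_r(q^{-1/2})\ll_r q^{-1/2}.
\end{equation*}
This bounds the absolute row sums of the symmetric matrix $M^2r(M)$, and hence its norm.
\end{proof}

The next lemma is an instance of the old observation that thin sets carry small integer polynomials (compare \cite{Fekete}).

\begin{lemma}\label{lem_pigeon}
There is a non-zero $r\in\Z[t]$, with degree and coefficients $O(1)$, such that $\norm{Mr(M)}\leq\delta$.
\end{lemma}
\begin{proof}
Call an eigenvalue of $M$ \emph{large} if it exceeds $1/4$. Since $\tr M^2\leq C$, at most $16C$ eigenvalues are large. Fix $n$ with $2^n>(2D^2)^{16C}$. For $m\geq 1$ consider the $2^{mn}$ integer polynomials
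\begin{equation*}
t^m(a_0+a_1t+\dotsb+a_{n-1}t^{n-1}),\qquad 0\leq a_i<2^m.
\end{equation*}
On $[0,D^2]$ their values lie between $0$ and $nD^{2n}(2D^2)^m$. Cut this range into intervals of length $\delta$, and record for each polynomial the intervals that contain its values at the large eigenvalues. There are $O((2D^2)^{16Cm})$ possible records, with a constant independent of $m$. So for some $m$ depending only on $D$ we have $2^{1-m}\leq\delta$, and two of the polynomials have the same record.

Write their difference as $tr(t)$. Its absolute value is at most $\delta$ at the large eigenvalues, and at most $4^{-m}2^m(1+\tfrac14+\tfrac1{16}+\dotsb)\leq\delta$ on $[0,\tfrac14]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_inc}]
We may assume that $q$ is large, as otherwise the bound $\abs{P}\abs{L}$ suffices. Take $r$ from Lemma~\ref{lem_pigeon}, and write $r(t)=t^js(t)$ with $s(0)\neq 0$. There are $O(1)$ possibilities for $r$, so constants that depend on $r$ or $s$ are bounded in terms of $D$. By Lemma~\ref{lem_round}, every eigenvalue $\theta$ of $M$ satisfies
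\begin{equation*}
\abs{\theta s(\theta)}^{j+2}\ll\abs{\theta^{j+2}s(\theta)}=\abs{\theta^2r(\theta)}\ll q^{-1/2}.
\end{equation*}
Since $q$ is large, $\norm{Ms(M)}\leq\delta$. Hence Lemma~\ref{lem_round} applies to $s$ too, and
\begin{equation*}
\norm{s(M)T}^4=\norm{Ms(M)^2}^2=\norm{M^2s(M)^4}\ll\norm{M^2s(M)}\ll q^{-1/2}.
\end{equation*}
Write $s(t)=s(0)+ts_1(t)$, so that
\begin{equation*}
s(0)T=s(M)T-Ms_1(M)T.
\end{equation*}
The first matrix on the right has norm $O(q^{-1/8})$, and by Lemma~\ref{lem_walks} the second has entries $O(q^{-2})$. As $\abs{s(0)}\geq 1$, we conclude that
\begin{equation*}
N(\Phi;P,L)=q\langle 1_P,T1_L\rangle\ll q^{7/8}\sqrt{\abs{P}\abs{L}}+\abs{P}\abs{L}/q.\qedhere
\end{equation*}
\end{proof}

\section{Growth of \texorpdfstring{$f(A,B)$}{f(A,B)}}\label{sec_growth}
From now on $f\in\F_q[x,y]$ has degree at most $d$ and is not special. In particular, it depends on both variables. We wish to apply Theorem~\ref{thm_inc} to
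\begin{equation*}
\Phi\bigl((x,x'),(y,y')\bigr)=f(x,y)-f(x',y').
\end{equation*}
Some vertices have to be removed first, because $\Phi$ vanishes whenever $x'=x$ and $y'=y$. Every symmetry of $f$ causes the same trouble. The two lemmas below say that there are few symmetries, and that after a change of variables nothing else goes wrong.

\begin{definition}
A \emph{symmetry} of $f$ is a pair $(\sigma,\tau)$ of polynomials of degree one over $\K$ such that $f(\sigma(x),\tau(y))=f(x,y)$. The symmetries form a group $G$ under composition. We call $f$ \emph{reduced} if it cannot be written as $F(g(x),y)$ or $F(x,g(y))$ with polynomials $F,g$ over $\F_q$ and $\deg g\geq 2$.
\end{definition}

\begin{lemma}\label{lem_finite}
The group $G$ has $O_d(1)$ elements.
\end{lemma}

Let $Z_1$ be the set of $a\in\K$ for which the polynomial $f(a,\cdot)$ is constant, and $Z_2$ the set of $b\in\K$ for which $f(\cdot,b)$ is constant. Each lies among the roots of a non-zero polynomial of degree at most $d$, and so has at most $d$ elements. Put
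\begin{align*}
U&=\{(a,a')\in(\K\setminus Z_1)^2 : a'\neq\sigma(a)\text{ for all }(\sigma,\tau)\in G\},\\
V&=(\K\setminus Z_2)^2.
\end{align*}

\begin{lemma}\label{lem_rigid}
If $f$ is reduced, then there are no infinite sets $S\subset U$ and $S'\subset V$ such that $\Phi$ vanishes on $S\times S'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_growth}]
Remove $Z_1$ from $A$ and $Z_2$ from $B$; at least half of each set remains. If $f=F(g(x),y)$ with $\deg g\geq 2$, replace $f$ by $F$ and $A$ by $g(A)$. The image $f(A,B)$ is unchanged, the new polynomial is not special, and the new $A$ avoids the new $Z_1$. The degree in $x$ is divided by $\deg g$, while $\abs{A}$ drops by at most that factor. Repeating this in both variables, we make $f$ reduced at the cost of a factor of at most $d$ in each of $\abs{A}$ and $\abs{B}$.

By Lemma~\ref{lem_finite}, each of $U$ and $V$ is the complement of a union of $O_d(1)$ lines. These unions are Galois-invariant, so they are defined by polynomials over $\F_q$. Condition (i) of Theorem~\ref{thm_inc} holds by the choice of $Z_1$ and $Z_2$, and condition (ii) is Lemma~\ref{lem_rigid}.

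Let $E$ be the number of solutions of $f(a,b)=f(a',b')$ with $a,a'\in A$ and $b,b'\in B$. Only $O_d(\abs{A})$ pairs $(a,a')\in A^2$ lie outside $U$. Each of them occurs in at most $d\abs{B}$ solutions, since $f(a',\cdot)$ is not constant. Theorem~\ref{thm_inc}, with $P=A^2\cap U$ and $L=B^2$, counts the other solutions. Thus
\begin{equation*}
E\ll_d\frac{\abs{A}^2\abs{B}^2}{q}+q^{7/8}\abs{A}\abs{B}.
\end{equation*}
By the Cauchy--Schwarz inequality $\abs{f(A,B)}\geq\abs{A}^2\abs{B}^2/E$, which gives the theorem.
\end{proof}

\section{Proofs of Lemmas~\ref{lem_finite} and \ref{lem_rigid}}\label{sec_lemmas}
The two kinds of special polynomials match the two ways in which $G$ could be infinite. Too many dilations make $f$ multiplicative, and too many translations make it additive.

\begin{proof}[Proof of Lemma~\ref{lem_finite}]
The identity $f(\lambda x+\alpha,\mu y+\beta)=f(x,y)$ is a system of $O_d(1)$ equations of degree at most $d$ in $\lambda,\alpha,\mu,\beta$, and it forces $\lambda\mu\neq 0$. By Lemma~\ref{lem_bezout} it is enough to prove that $G$ is finite. We show that the homomorphism taking a symmetry to its slopes $(\lambda,\mu)$ has finite image and finite kernel.

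\textbf{The image.} Let $x^iy^j$ be the monomial of $f$ with $i$ maximal and, subject to that, $j$ maximal. Comparing its coefficients gives $\lambda^i\mu^j=1$. So $\mu=1$ leaves at most $d$ values for $\lambda$, and likewise $\lambda=1$ leaves at most $d$ values for $\mu$.

If $\lambda,\mu\neq 1$, then $\sigma$ and $\tau$ have fixed points $x_0$ and $y_0$, and $\lambda^i\mu^j=1$ for every monomial $x^iy^j$ of $f(x+x_0,y+y_0)$. Suppose that all these exponent vectors $(i,j)$ lie on a line through the origin. Then
\begin{equation*}
f=Q\bigl((x-x_0)^k(y-y_0)^l\bigr)
\end{equation*}
for some $k,l\geq 1$ and a non-constant $Q$. Here $Z_1=\{x_0\}$ and $Z_2=\{y_0\}$ are Galois-invariant, so $x_0$, $y_0$ and hence $Q$ are defined over $\F_q$, and $f$ is special. Therefore two of the exponent vectors have a determinant $e$ with $0<\abs{e}\leq d^2$, and $\lambda^e=\mu^e=1$. This leaves finitely many pairs $(\lambda,\mu)$.

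\textbf{The kernel.} This is the group $H$ of all $w\in\K^2$ such that $f(z+w)=f(z)$ identically in $z=(x,y)$. It is Zariski-closed, and it is not all of $\K^2$. Suppose that it is infinite. Then it contains a curve and, by translation, a curve through each of its points. So $H$ is the zero set of a squarefree polynomial $\Lambda$, which we can take over $\F_q$ because $H$ is Galois-invariant. A polynomial that vanishes on $H$ is divisible by $\Lambda$, and so it is zero if its degree is below $\deg\Lambda$.

For $w\in H$ this applies to $\Lambda(z+w)-\Lambda(z)$, so $\Lambda$ is $H$-invariant. Consequently, for every $w\in\K^2$ it applies to $\Lambda(z+w)-\Lambda(z)-\Lambda(w)$. Thus $\Lambda$ is additive, and
\begin{equation*}
\Lambda(x,y)=\Lambda(x,0)+\Lambda(0,y).
\end{equation*}
If $F\in\F_q[x,y]$ is non-constant and $H$-invariant, then $(F-F(0,0))/\Lambda$ is an $H$-invariant polynomial of smaller degree. By induction $F\in\F_q[\Lambda]$. Taking $F=f$ shows that $f$ is special, a contradiction.
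\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_rigid}]
Suppose that such $S$ and $S'$ exist. The set $S$ lies on the curve $\Phi(\cdot,v)=0$ for any $v\in S'$, and similarly for $S'$. Passing to infinite subsets, we may assume that $S$ and $S'$ lie on irreducible curves $\Gamma$ and $\Gamma'$. The coordinate functions $x,x'$ on $\Gamma$ then satisfy
\begin{equation}\label{eq_curve}
f(x,b)=f(x',b')\qquad\text{for all }(b,b')\in S'.
\end{equation}
Neither of them is constant. Indeed, if $x$ were constant, then $x'$ would take infinitely many values, and \eqref{eq_curve} would give $b'\in Z_2$; the case of $x'$ is the same. Likewise neither coordinate is constant on $\Gamma'$, so both $b$ and $b'$ take infinitely many values in \eqref{eq_curve}.

Let $R$ be the $\K$-algebra generated by the functions \eqref{eq_curve} inside the function field of $\Gamma$. Write $f=\sum_jc_j(x)y^j$. Interpolation in $b$, and then in $b'$, shows that
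\begin{equation*}
R=\K[c_0(x),\dotsc,c_d(x)]=\K[c_0(x'),\dotsc,c_d(x')].
\end{equation*}
Since $f$ is reduced, the polynomial $g$ in Lemma~\ref{lem_luroth} has degree one. Hence the field of fractions of $R$ is $\K(x)$. Moreover $x$ is integral over $R$, because some $c_j$ is non-constant. So $\K[x]$ is the integral closure of $R$ in its field of fractions. The same holds for $\K[x']$. Thus $\K[x]=\K[x']$, which means that $x'=\sigma(x)$ on $\Gamma$ for a polynomial $\sigma$ of degree one.

In the same way $y'=\tau(y)$ on $\Gamma'$ with $\deg\tau=1$. Now $f(\sigma(x),\tau(y))=f(x,y)$ holds on a product of two infinite sets, and hence identically. So $(\sigma,\tau)\in G$, and $\Gamma$ is disjoint from $U$. This contradicts $S\subset U$.
\end{proof}

\section{Problems and remarks}\label{sec_remarks}
\begin{itemize}
\item
Bukh and Tsimerman \cite[Section~9]{BT} expected monicity to be unnecessary, but noted an example of Shende for which their auxiliary variety is reducible. Reducibility is harmless here, since it affects only the integer $\nu$ in Lemma~\ref{lem_lw}. Theorem~\ref{thm_growth} confirms their expectation in every characteristic, provided that $g(x)h(y)+c$ is excluded along with $g(x)h(y)$.

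\item
The saving of $q^{1/8}$ in Theorem~\ref{thm_inc} is the fourth root of the saving in the Lang--Weil estimate. For points and lines the theorem holds with $q^{1/2}$ in place of $q^{7/8}$ \cite{Vinh}. Is this true for every $\Phi$ satisfying (i) and (ii), and every prime power $q$? If so, Section~\ref{sec_growth} would give $\abs{f(A,B)}\gg_d\min(q,\abs{A}\abs{B}q^{-1/2})$ without any change.
\end{itemize}

\begin{thebibliography}{CDM92}

\bibitem[BT12]{BT}
B.~Bukh and J.~Tsimerman.
Sum-product estimates for rational functions.
\emph{Proc. London Math. Soc. (3)}, 104:1--26, 2012. arXiv:1002.2554.

\bibitem[CDM92]{CDM}
Z.~Chatzidakis, L.~van den Dries, and A.~Macintyre.
Definable sets over finite fields.
\emph{J. Reine Angew. Math.}, 427:107--135, 1992.

\bibitem[ER00]{ER}
G.~Elekes and L.~R\'onyai.
A combinatorial problem on polynomials and rational functions.
\emph{J. Combin. Theory Ser. A}, 89:1--20, 2000.

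\bibitem[Fek23]{Fekete}
M.~Fekete.
\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten.
\emph{Math. Z.}, 17:228--249, 1923.

\bibitem[Ful98]{Fulton}
W.~Fulton.
\emph{Intersection Theory}. Springer, second edition, 1998.

\bibitem[LW54]{LW}
S.~Lang and A.~Weil.
Number of points of varieties in finite fields.
\emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem[Le26]{Le}
Le Quang-Ham.
A planar algebraic Zarankiewicz theorem over prime fields.
arXiv:2609.33327, 2026.

\bibitem[Lew26]{Lewko}
M.~Lewko.
A Szemer\'edi--Trotter theorem in arbitrary fields.
arXiv:2609.27023, 2026.

\bibitem[PZ17]{PZ}
J.~Pach and F.~de Zeeuw.
Distinct distances on algebraic curves in the plane.
\emph{Combin. Probab. Comput.}, 26:99--117, 2017.

\bibitem[Penn]{Penn}
Abstract of a talk, Department of Mathematics, University of Pennsylvania.
\url{https://math.upenn.edu/node/5127}.

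\bibitem[PS13]{PS}
A.~Pillay and S.~Starchenko.
Remarks on Tao's algebraic regularity lemma.
arXiv:1310.7538, 2013.

\bibitem[RSS16]{RSS}
O.~E. Raz, M.~Sharir, and J.~Solymosi.
Polynomials vanishing on grids: the Elekes--R\'onyai problem revisited.
\emph{Amer. J. Math.}, 138:1029--1065, 2016.

\bibitem[Sch00]{Schinzel}
A.~Schinzel.
\emph{Polynomials with Special Regard to Reducibility}. Cambridge University Press, 2000.

\bibitem[Tao13]{TaoBlog}
T.~Tao.
A spectral theory proof of the algebraic regularity lemma.
Blog post, \emph{What's new}, October 2013.

\bibitem[Tao15]{Tao}
T.~Tao.
Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets.
\emph{Contrib. Discrete Math.}, 10:22--98, 2015. arXiv:1211.2894.

\bibitem[Vin11]{Vinh}
L.~A. Vinh.
The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields.
\emph{European J. Combin.}, 32:1177--1181, 2011.

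\end{thebibliography}
\end{document}
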